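# The optimal rate of convergence for free path lengths in the planar periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boca and Zaharescu proved that the free path distribution of the planar periodic Lorentz gas with scatterers of radius $\varepsilon$ converges with error $O(\varepsilon^{1/8-\delta})$. Bykovskii and Ustinov reached the exponent $1/2-\delta$. We prove that the relative error is $O(\varepsilon)$, uniformly over all path lengths, and that this rate is optimal for every lattice. We also find the second term of the asymptotic expansion. It is $\varepsilon$ times an almost periodic function of $\log\varepsilon$ built from Maass cusp forms. The method also gives new error terms for the geometric free path length and for the entropy.

## 1. Introduction

Let $L\subset\mathbb R^2$ be a lattice of covolume one whose shortest nonzero vector has length $\lambda$. Place a disc of radius $\varepsilon\le\lambda/20$ at each point of $L$, and put $\rho=2\varepsilon$. Let $\tau$ be the distance a particle travels before it next hits a disc.

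Let $\mu_\varepsilon$ be the normalized Lebesgue measure on positions (outside the discs, modulo $L$) and directions. Let $\nu_\varepsilon$ be the normalized Liouville measure on unit vectors leaving a disc. Define
$$P_\varepsilon(t)=\mu_\varepsilon(\rho\tau>t),\qquad G_\varepsilon(t)=\nu_\varepsilon(\rho\tau>t).$$
Put $g(s)=6/\pi^2$ for $0<s\le1$, and for $s>1$ put
$$g(s)=\frac6{\pi^2}\left[\frac1s+2\Big(1-\frac1s\Big)^2\log\Big(1-\frac1s\Big)-\frac12\Big(1-\frac2s\Big)^2\log\Big|1-\frac2s\Big|\right].$$
Let $G(t)=\int_t^\infty g$ and $P(t)=\int_t^\infty G$. Then
$$g(t)\asymp(1+t)^{-3},\qquad G(t)\asymp(1+t)^{-2},\qquad P(t)\asymp(1+t)^{-1}.$$
For $t\le1$ one has $P(t)=1-t+3t^2/\pi^2$. Throughout, implied constants may depend on $L$.

### Previous results

Bourgain, Golse and Wennberg [BGW] found the order of magnitude of $P_\varepsilon(t)$. Dahlqvist [D] derived $g$ heuristically. Boca and Zaharescu [BZ, Theorems 1 and 2] proved, for $L=\mathbb Z^2$ and fixed $t$, that
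$$P_\varepsilon(t)=P(t)+O(\varepsilon^{1/8-\delta}),\qquad G_\varepsilon(t)=G(t)+O(\varepsilon^{1/8-\delta}).$$

Bykovskii and Ustinov [BU] obtained the error $O(\varepsilon^{1/2-\delta})$. They treat the finer joint law of direction, path length and impact parameter, for a given initial impact parameter. To my knowledge this is the best previous exponent in the planar problem. Both papers rely on bounds for Kloosterman sums.

Marklof and Strömbergsson [MS] proved convergence for all lattices in all dimensions, without a rate. Li [L] obtained a power saving with an unspecified exponent in that generality.

### New results

Let $(\phi_j)$ be a real orthonormal basis of the even Maass cusp forms for $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, with eigenvalues $\frac14+r_j^2$, where $r_j>0$.

**Theorem 1.**

(a) *Uniformly for all $t>0$,*
$$P_\varepsilon(t)=P(t)\,\big(1+O(\varepsilon)\big).$$

(b) *For each $t>0$, as $\varepsilon\to0$,*
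$$P_\varepsilon(t)=P(t)+\varepsilon\,\operatorname{Re}\sum_jc_j(t)\,\varepsilon^{2ir_j}+o(\varepsilon).$$
*The coefficients are given explicitly by (6.1), and $\sum_j|c_j(t)|\ll(1+t)^{-1}$.*

(c) *If $t\le1$, then $P_\varepsilon(t)-P(t)=o(\varepsilon)$. For every $t>1$ outside a closed set of Lebesgue measure zero,*
$$\liminf_{\varepsilon\to0}\frac{P_\varepsilon(t)-P(t)}\varepsilon<0<\limsup_{\varepsilon\to0}\frac{P_\varepsilon(t)-P(t)}\varepsilon .$$
*In particular, the rate in* (a) *is optimal for every lattice.*

**Theorem 2.** *Uniformly for all $t>0$,*
$$G_\varepsilon(t)=G(t)\big(1+O(\varepsilon^{2/3})\big).$$
*Moreover $\|G_\varepsilon-G\|_{L^2(0,\infty)}\ll\varepsilon\sqrt{\log(1/\varepsilon)}$, and this norm is not $o(\varepsilon)$.*

I do not claim that the pointwise exponent $2/3$ is optimal.

**Theorem 3.** *The Kolmogorov–Sinai entropy of the billiard map is*
$$-2\log\varepsilon+1-4\log2+\frac{27\zeta(3)}{2\pi^2}+O(\varepsilon).$$

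Dahlqvist [D] predicted this formula with error $O(\varepsilon\log^2\varepsilon)$. The error term in [BZ, Theorem 3] is $o(1)$, and the constant printed there needs a correction (see §8).

**Method.** In §2 we express the free path law as an incomplete Poincaré series on $\Gamma\backslash\mathbb H$. Its kernel is neither smooth nor compactly supported. The main tool is Lemma 3.1, which bounds such series using very little regularity and without logarithmic loss. Optimality comes from the roughness of the boundary distribution of a cusp form (§7).

## 2. Reduction to a sum over primitive vectors

### 2.1 The kernel

For $h>0$ and $0\le x\le1$, let $A(h,x)$ be the area of the set of $(a,b)\in[0,1]^2$ satisfying
$$x+(1-x)a-xb\le h,\qquad x+(1-x)b-xa\le h.\tag{2.1}$$
On the triangle $b\le a$ the first affine form is the larger one. Its values at the vertices are $x$, $1-x$ and $1$. Hence $A(h,x)=A(h,1-x)$, and $A$ extends to a continuous function that is even and $1$-periodic in $x$. For $0<x<\frac12$,
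$$A(h,x)=\begin{cases}0,&h\le x,\\[2pt] \dfrac{(h-x)^2}{(1-x)(1-2x)},&x\le h\le1-x,\\[8pt] 1-\dfrac{(1-h)^2}{x(1-x)},&1-x\le h\le1,\\[6pt] 1,&h\ge1.\end{cases}\tag{2.2}$$
For these $x$, the derivative $\partial_hA$ is Lipschitz in $h$. Write
$$A_m(h)=\int_0^1A(h,x)\cos(2\pi mx)\,dx,\qquad h_*=\min(h,1).$$

**Lemma 2.1.** *We have $A\ll h_*^2$ and $|\partial_hA|+|\partial_xA|\ll h\mathbf 1_{h\le1}$. With norms taken in $x\in\mathbb R/\mathbb Z$,*
$$A_m(h)\ll h_*^3(1+|m|h_*)^{-2},\tag{2.3}$$
$$\begin{aligned}\|A\|_{4/3}+\|h\partial_hA\|_{4/3}&\ll h_*^{11/4},\\ \|h^2\partial_h^2A\|_{4/3}&\ll h^{11/4}\big(|h-\tfrac12|^{-1/4}+|h-1|^{-1/4}\big)\mathbf 1_{h<1}.\end{aligned}\tag{2.4}$$
*Moreover $g(s)=\frac6{\pi^2}A_0(1/s)$, and*
$$A_m'''(h)=\frac{4\cos(2\pi mh)}{(1-h)(1-2h)}\qquad(0<h<1,\ h\ne\tfrac12).\tag{2.5}$$

*Proof.* In the second range of (2.2), the quantity $q=(h-x)/(1-2x)$ lies in $[0,\min(1,2h)]$, and
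$$A=\frac{q(h-x)}{1-x},\qquad\partial_hA=\frac{2q}{1-x},\qquad\partial_xA=\frac{2q^2-2q+A}{1-x}.$$
In the third range $h\ge\frac12$ and $1-h\le x$, so both first derivatives are at most $4$ in absolute value. This proves the pointwise bounds.

The function $A$ vanishes when $\operatorname{dist}(x,\mathbb Z)>h$. This gives the first line of (2.4), and also $A_m\ll h_*^3$.

For fixed $h$, the function $\partial_xA$ consists of boundedly many rational pieces of bounded degree. It therefore has boundedly many intervals of monotonicity, and its total variation is $O(h_*)$. Thus $A_m\ll h_*/m^2$ for $m\neq0$, and (2.3) follows.

In the second range, $\partial_h^2A=2/((1-x)(1-2x))$ and $\frac12-x\ge|h-\frac12|$. In the third, $\partial_h^2A=-2/(x(1-x))$ and $x\ge1-h$. Integrating the $4/3$ powers gives the second line of (2.4).

The same formulas give, for $0<h<1$ with $h\neq\frac12$,
$$A_m''(h)=4\int_0^{\min(h,1-h)}\frac{\cos(2\pi mx)\,dx}{(1-x)(1-2x)}-4\cdot\mathbf 1_{h>1/2}\int_{1-h}^{1/2}\frac{\cos(2\pi mx)\,dx}{x(1-x)}.$$
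Differentiating gives (2.5). For $m=0$ the right side equals $4\log\frac{1-h}{|1-2h|}$. Integrating twice from $0$ gives the formula for $g$. ∎

### 2.2 The next disc

For a primitive $v\in L$, choose $w\in L$ with $v\wedge w=1$, and put
$$x_v=\frac{v\cdot w}{|v|^2}\bmod1,\qquad s_v=\rho|v|.$$
Let $\beta_v$ be the $\nu_\varepsilon$-probability that a particle leaving the disc at $0$ next hits the disc at $v$. Sorting trajectories in this way goes back to [D].

**Lemma 2.2.** *If $v$ is not primitive, then $\beta_v=0$. If $v$ is primitive, then*
$$\beta_v=\frac{\rho}{2\pi|v|}A(1/s_v,x_v)+O\big(\rho^3|v|^{-3}(1+s_v)^{-2}\big).$$

*Proof.* Let $\omega$ be the direction of motion. Let $d(w)=d(0)+\omega\wedge w$ be the signed distance of a point $w$ from the line of motion. Under $\nu_\varepsilon$, the pair $(\omega,d(0))$ is uniform on $S^1\times(-\varepsilon,\varepsilon)$.

Consider the lines that meet the discs at $0$ and $v$, in that order. Parametrize them by
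$$d(0)=\varepsilon-\rho a,\qquad d(v)=-\varepsilon+\rho b,\qquad(a,b)\in(0,1)^2.$$
The angle $\vartheta$ from $\omega$ to $v$ satisfies $|v|\sin\vartheta=\rho(a+b-1)$. Therefore
$$d\nu_\varepsilon=\frac{\rho\,da\,db}{2\pi|v|\cos\vartheta},\qquad1-\frac{\rho^2}{|v|^2}\le\cos\vartheta\le1.\tag{2.6}$$

The line meets the discs centred in the strip $\{|d|<\varepsilon\}$, in the order of the values $\omega\cdot w$ at their centres. A nonzero difference of two such centres makes an angle at most $\arcsin\frac1{10}$ with $\pm\omega$. So this order agrees with the strict order given by $\alpha(w)=v\cdot w/|v|^2$. Consequently the disc at $v$ is the next one exactly when the convex set
$$\Sigma=\{|d|<\varepsilon,\ 0\le\alpha\le1\}$$
contains no lattice points other than $0$ and $v$. In particular $v$ must be primitive.

Suppose $v$ is primitive and $\Sigma$ contains another lattice point. Choose such a point $w$ with $|v\wedge w|$ minimal. The triangle with vertices $0,v,w$ then contains no further lattice point, so $|v\wedge w|=1$.

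Take $x=x_v\in[0,1)$, and let $v^\perp$ be $v$ rotated by $\pi/2$. Among lattice points of the strip, only $0$ and $v$ have $\alpha\in\{0,1\}$. It therefore suffices to test the two points
$$w_+=xv+v^\perp/|v|^2,\qquad w_-=v-w_+.$$
They satisfy
$$d(w_+)=(1-x)d(0)+x\,d(v)+\frac{\cos\vartheta}{|v|}>-\varepsilon,$$
$$d(w_-)=x\,d(0)+(1-x)d(v)-\frac{\cos\vartheta}{|v|}<\varepsilon.$$
So the disc at $v$ is next exactly when $d(w_+)\ge\varepsilon$ and $d(w_-)\le-\varepsilon$. These are the inequalities (2.1) with $h=(\cos\vartheta)/s_v$.

The lemma now follows from (2.6), the monotonicity of (2.1) in $h$, and the bound $A+h\partial_hA\ll h_*^2$. ∎

Define a positive measure on $(0,\infty)$, its tail, and its discrepancy by
$$\mathfrak m=\sum_{v\text{ primitive}}\frac{\rho}{2\pi|v|}A(1/s_v,x_v)\,\delta_{s_v},\qquad\widetilde G(t)=\mathfrak m((t,\infty)),$$
$$\mathcal D(\psi)=\int\psi\,d\mathfrak m-\int_0^\infty\psi(s)g(s)\,ds.$$
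A flight to the disc at $v$ has $|v|-\rho\le\tau\le|v|$. Since $\sum_{v\ne0}|v|^{-3}<\infty$, Lemma 2.2 gives $\widetilde G(0)=1+O(\rho^3)$ and
$$\widetilde G(t+\rho^2)-O\Big(\frac{\rho^3}{(1+t)^2}\Big)\le G_\varepsilon(t)\le\widetilde G(t)+O\Big(\frac{\rho^3}{(1+t)^2}\Big).\tag{2.7}$$

The billiard flow is the suspension of the collision map with roof function $\tau$. Santaló's formula [BZ, (1.2)] gives $\int\rho\tau\,d\nu_\varepsilon=1-\pi\varepsilon^2$. Hence
$$(1-\pi\varepsilon^2)P_\varepsilon(t)=\int_t^\infty G_\varepsilon(s)\,ds.\tag{2.8}$$

After a rotation, $L=(\operatorname{Im}z)^{-1/2}(\mathbb Z+\mathbb Zz)$ for some $z\in\mathbb H$, which is fixed from now on. The pairs $\pm v$ of primitive vectors correspond to the cosets $\gamma\in\Gamma_\infty\backslash\Gamma$, and
$$\gamma z\equiv x_v+i|v|^{-2}\pmod1.\tag{2.9}$$
Indeed $\gamma z=w/v$, with $w$ as in the definition of $x_v$. This interpretation of $x_v$ is used by Risager and Rudnick [RR].

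## 3. A uniform bound for Poincaré series

Let $X=\Gamma\backslash\mathbb H$, with measure $dx\,dy/y^2$. We use the following standard facts; see [I], in particular Theorem 7.3 and Proposition 7.2.

Let $(e_\xi)$ consist of an orthonormal basis of cusp forms (the $\phi_j$ and the odd forms) together with the Eisenstein series $E(\cdot,\frac12+ir)$, $r>0$. Let $d\xi$ be counting measure on the cusp forms and $dr/2\pi$ on the Eisenstein series. The eigenvalue of $e_\xi$ is $\frac14+r^2$ with $r=r_\xi>0$, because $X$ has no eigenvalues in $(0,\frac14]$.

For $\Phi\in C_c^\infty(X)$ we have $\int|\langle\Phi,e_\xi\rangle|^2d\xi\le\|\Phi\|_2^2$ and
$$\Phi(z)=\frac3\pi\int_X\Phi+\int\langle\Phi,e_\xi\rangle e_\xi(z)\,d\xi.\tag{3.1}$$
For $T\ge1$ we have $\int_{r\le T}|e_\xi(z)|^2d\xi\ll T^2$. Finally $E(z,\frac12)=0$, so $E(z,\frac12+ir)\ll r$ for $r\le1$.

With $\kappa=\min(r,1)$, these facts give, for $T\ge1$,
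$$\int_{r\le T}\frac{|e_\xi(z)|^2}{\kappa^2}\,d\xi\ll T^2,\qquad\int_{r>T}\frac{|e_\xi(z)|^2}{r^4}\,d\xi\ll T^{-2}.\tag{3.2}$$

Let $M\geq1$. Call $f$ *admissible of degree $\le M$* if
$$f(x,u)=\sum_{|m|\le M}f_m(u)e^{2\pi imx},$$
where each $f_m\in H^2(\mathbb R)$ is supported in $[-4,4]$. Write $\|f\|$ for the norm in $L^2(\mathbb R/\mathbb Z\times\mathbb R)$. For $U\le0$ put
$$\Pi_Uf(w)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma w)^{1/2}f(\operatorname{Re}\gamma w,\ \log\operatorname{Im}\gamma w-U),$$
$$a_f(U,\xi)=\langle\Pi_Uf,e_\xi\rangle,\qquad\mathcal S_U(f)=\int|a_f(U,\xi)\,e_\xi(z)|\,d\xi.$$

The next proof turns the eigenvalue equation into an ordinary differential equation in $U$. This device is familiar from the work of Ratner [R] and Burger [B]. Corso and Ravotti [CR] use it to expand circle averages of sufficiently smooth functions.

**Lemma 3.1.** *Let $f$ be admissible of degree $\le M$. Then (3.1) holds for $\Phi=\Pi_Uf$, and uniformly for $U\le0$,*
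$$\mathcal S_U(f)\ll M^{1/2}\|f\|^{1/2}\|f_{uu}\|^{1/2}+e^{U/2}M\|f\|.\tag{3.3}$$
*For fixed $f$, the cuspidal series in (3.1) converges uniformly in $U\le0$, and the Eisenstein integral tends to $0$ as $U\to-\infty$.*

*Proof.* Assume first that $f$ is smooth and nonzero. Norms of $a_f(U)=a_f(U,\cdot)$ are taken in $L^2(d\xi)$.

*Step 1: a crude bound.* Any lattice of covolume one has $O(1+R^2)$ primitive vectors of length at most $R$, with an absolute constant. Indeed, unless these vectors are all parallel, consecutive ones in angular order span non-overlapping triangles of area at least $\frac12$.

So the sum defining $\Pi_Uf(w)$ has $O(e^{-U})$ nonzero terms, uniformly in $w$. Cauchy–Schwarz and unfolding give
$$\|a_f(U)\|\le\|\Pi_Uf\|_{L^2(X)}\ll e^{-U/2}\|f\|.\tag{3.4}$$

*Step 2: the differential equation.* Put $Df=e^{2u}f_{xx}$, so that $\|Df\|\ll M^2\|f\|$. For $\Delta=y^2(\partial_x^2+\partial_y^2)$, a direct computation gives
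$$(\Delta+\tfrac14)\Pi_Uf=\Pi_U(f_{uu}+e^{2U}Df).$$
Also $a_{f_{uu}}=\partial_U^2a_f$. Pairing with $e_\xi$ yields
$$\partial_U^2a_f+r^2a_f=-e^{2U}a_{Df}.\tag{3.5}$$

*Step 3: removing the growth in $U$.* We claim that
$$\|\kappa a_f(U)\|\ll\Lambda\|f\|,\qquad\text{where }\Lambda=\min(M,e^{-U})^{1/2}.\tag{3.6}$$
Put $U_0=-\log M$. If $U\ge U_0-1$, the claim follows from (3.4).

Otherwise, take a smooth function $\theta$ equal to $1$ on $(-\infty,U_0-1]$ and to $0$ on $[U_0,\infty)$, with $\theta,\theta',\theta''\ll1$. Set
$$k(V)=\theta(V)\,\frac{\sin r(V-U)}r.$$
Then $k(U)=0$ and $k'(U)=1$. Integrating by parts twice and using (3.5), we obtain
$$a_f(U)=-\int_U^{U_0}k(V)e^{2V}a_{Df}(V)\,dV-\int_{U_0-1}^{U_0}(k''+r^2k)(V)\,a_f(V)\,dV.$$
Here
$$k''+r^2k=2\theta'\cos r(V-U)+\theta''\,\frac{\sin r(V-U)}r.$$
Both this function and $k$ are $O(1/\kappa)$. Minkowski's inequality and (3.4) now give
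$$\|\kappa a_f(U)\|\ll M^2\|f\|\int_{-\infty}^{U_0}e^{3V/2}\,dV+e^{-U_0/2}\|f\|\ll M^{1/2}\|f\|.$$
This proves (3.6).

*Step 4: the pointwise bound.* Apply (3.6) to $f_{uu}$ and to $Df$. By (3.5),
$$\|\kappa r^2a_f(U)\|\ll\Lambda\big(\|f_{uu}\|+e^{2U}M^2\|f\|\big).\tag{3.7}$$
Split $\mathcal S_U(f)$ at $r=T$, and use Cauchy–Schwarz with (3.2):
$$\mathcal S_U(f)\ll\Lambda\Big(T\|f\|+T^{-1}\big(\|f_{uu}\|+e^{2U}M^2\|f\|\big)\Big).$$
Take $T=1+(\|f_{uu}\|/\|f\|)^{1/2}+e^UM$. The support condition implies $\|f\|\ll\|f_{uu}\|$, and (3.3) follows.

For general admissible $f$, approximate each $f_m$ in $H^2$, hence uniformly, by smooth functions supported in $[-4,4]$. The expansion (3.1) and the relations (3.3)–(3.7) pass to the limit.

*Step 5: the limit $U\to-\infty$.* By (3.6), (3.7) and the bounds on $e_\xi(z)$, the ranges $r>T$ and $r<1/T$ contribute $O_f(T^{-1/2})$ to $\mathcal S_U(f)$, uniformly in $U$. This proves the uniform convergence of the cuspidal series.

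Now consider the continuous spectrum with $1/T\le r\le T$. By (3.4) and (3.5), the $U$-derivatives of $e^{\mp irU}(\partial_Ua_f\pm ira_f)$ have norm $O_f(e^{3U/2})$. These two functions therefore converge in $L^2$ as $U\to-\infty$. Hence
$$a_f(U,r)=b_+(r)e^{irU}+b_-(r)e^{-irU}+o(1)\qquad\text{in }L^2([1/T,T]),$$
for some $b_\pm\in L^2$. By the Riemann–Lebesgue lemma this range contributes $o(1)$ to (3.1). Finally let $T\to\infty$. ∎

## 4. The main estimate

A *bump at scale $S>0$* is a function $\psi(s)=\Psi(\log(s/S))$, where $\Psi\in H^2(\mathbb R)$ is real and supported in $[-2,2]$. Put
$$N(\psi)=\|\Psi\|_2^{1/2}\|\Psi''\|_2^{1/2}.$$
Note that $\|\Psi\|_\infty\ll\|\Psi'\|_2\le N(\psi)\ll\|\Psi''\|_2$.

**Proposition 4.1.** *Every bump $\psi$ at scale $S$ satisfies*
$$\mathcal D(\psi)\ll\frac{\min(\rho,S)}{(1+S)^2}\,N(\psi).$$

*Proof.* Suppose first that $S<\rho$. Only $O(1)$ vectors contribute to $\int\psi\,d\mathfrak m$, and none do unless $S\gg\rho$. So both terms of $\mathcal D(\psi)$ are $O(S\|\Psi\|_\infty)$.

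Now let $S\ge\rho$, and put
$$U=2\log(\rho/S),\qquad H=\min(1,1/S),\qquad f(x,u)=A(e^{u/2}/S,x)\,\Psi(-u/2).$$
By (2.9),
$$\int\psi\,d\mathfrak m=\frac\rho\pi\,\Pi_Uf(z).$$
Unfolding and substituting $y=\rho^2/s^2$ gives
$$\frac\rho\pi\cdot\frac3\pi\int_X\Pi_Uf=\frac6{\pi^2}\int_0^\infty A_0(1/s)\psi(s)\,ds=\int_0^\infty\psi g.$$

Split the Fourier series of $f$ in $x$ into pieces $f^J$, for $J=1,2,4,\dots$. The piece $f^1$ contains the frequencies $|m|\le1/H$. For $J\ge2$, the piece $f^J$ contains those with $J/(2H)<|m|\le J/H$.

On the support of $f$, the variable $h=e^{u/2}/S$ satisfies $h_*\asymp H$. By (2.3), the series $\sum_Jf^J$ converges uniformly, and
$$\|f^J\|\ll H^{5/2}J^{-3/2}\|\Psi\|_2.$$

We have $\partial_u=\frac12h\partial_h$. The singular factors in (2.4) are square integrable over $|u|\le4$, uniformly in $S$. Thus
$$\int\|f_{uu}(\cdot,u)\|_{4/3}^2\,du\ll H^{11/2}\|\Psi''\|_2^2.$$
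By the Hausdorff–Young and Hölder inequalities, projection onto a set of $n$ frequencies has norm at most $n^{1/4}$ from $L^{4/3}(\mathbb R/\mathbb Z)$ to $L^2(\mathbb R/\mathbb Z)$. So $f^J$ is admissible of degree $\le J/H$, and
$$\|f^J_{uu}\|\ll H^{5/2}J^{1/4}\|\Psi''\|_2.$$

Since $e^{U/2}=\rho/S\le H$, Lemma 3.1 gives
$$\mathcal S_U(f^J)\ll H^2J^{-1/8}N(\psi)+H^{5/2}J^{-1/2}\|\Psi\|_2\ll H^2J^{-1/8}N(\psi).\tag{4.1}$$
Finally, by (3.1),
$$\mathcal D(\psi)=\frac\rho\pi\sum_J\int a_{f^J}(U,\xi)\,e_\xi(z)\,d\xi.\tag{4.2}$$
Summing (4.1) over the powers of two $J$ proves the proposition. ∎

## 5. The upper bounds

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\sum_{k\in\mathbb Z}\chi(\sigma-k)=1$. For $t>0$ and $k\in\mathbb Z$, put
$$\chi_{t,k}(s)=\chi\Big(\log\frac{s-t}t-k\Big)\mathbf 1_{s>t},\qquad\psi_{t,k}(s)=(s-t)\chi_{t,k}(s).$$
These are bumps at scale $S_k=t(1+e^k)$. In the variable $\log s$, the function $\chi_{t,k}$ is supported on an interval of length $O(\ell)$, where $\ell=\min(1,e^k)$, and its second derivative is $O(\ell^{-2})$. The same holds for the bounded function $\psi_{t,k}/(te^k)$. Hence
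$$N(\chi_{t,k})\ll\max(1,e^{-k/2}),\qquad N(\psi_{t,k})\ll te^k\max(1,e^{-k/2}).\tag{5.1}$$

### The pointwise bound in Theorem 2

Choose an integer $l\ge0$ such that $\eta=e^{-l}\asymp\rho^{2/3}$. The function $\theta_t=\sum_{k\ge-l}\chi_{t,k}$ satisfies
$$\mathbf 1_{s>t(1+\eta)}\le\theta_t(s)\le\mathbf 1_{s>t}.$$
By Proposition 4.1 and (5.1),
$$\mathcal D(\theta_t)\ll\frac{\rho\,\eta^{-1/2}}{(1+t)^2}+\sum_{k\ge0}\frac{\min(\rho,S_k)}{(1+S_k)^2}\ll\frac{\rho\,\eta^{-1/2}+\rho\log(1/\rho)}{(1+t)^2}.$$
Now use $\theta_t\le\mathbf 1_{s>t}\le\theta_{t/(1+\eta)}$ and the positivity of $\mathfrak m$. The two main terms differ from $G(t)$ by $O(\eta(1+t)^{-2})$. Therefore
$$\widetilde G(t)=G(t)+O\big(\rho^{2/3}(1+t)^{-2}\big).\tag{5.2}$$
By (2.7), the same estimate holds for $G_\varepsilon(t)$. ∎

### Proof of Theorem 1(a)

Let $\psi_t(s)=(s-t)_+=\sum_k\psi_{t,k}(s)$. Then $\int\psi_t\,d\mathfrak m=\int_t^\infty\widetilde G$ and $\int\psi_tg=P(t)$. Integrate (2.7) over $(t,\infty)$, and use (2.8) and (5.2). This gives
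$$P_\varepsilon(t)-P(t)=\mathcal D(\psi_t)+O\big(\rho^2(1+t)^{-1}\big).\tag{5.3}$$
By (5.1),
$$\sum_k\frac{N(\psi_{t,k})}{(1+S_k)^2}\ll\frac t{(1+t)^2}\sum_{k<0}e^{k/2}+\sum_{k\ge0}\frac{te^k}{(1+te^k)^2}\ll\frac1{1+t}.\tag{5.4}$$
Proposition 4.1 now gives $\mathcal D(\psi_t)\ll\rho/(1+t)\ll\varepsilon P(t)$. ∎

### The mean square bound in Theorem 2

Put $R(t)=\widetilde G(|t|)-G(|t|)$ for $t\in\mathbb R$. This even function is integrable and has total variation $O(1)$.

For $T=2,4,8,\dots$, let $R_T$ be the Fourier projection of $R$ onto frequencies of modulus in $(T/2,T]$. Let $R_1$ be the projection onto frequencies of modulus at most $1$. We show that $\|R_T\|_2\ll\rho$ for every $T$.

Let $\psi(s)=\int_0^sR_T$. Fubini's theorem gives
$$\|R_T\|_2^2=2\int_0^\infty R\psi'=2\mathcal D(\psi).$$
We have $|\psi(s)|\le|s|^{1/2}\|R_T\|_2$ and $\|\psi''\|_2\ll T\|R_T\|_2$. If $T\ge2$, the primitive of $R_T$ that lies in $L^2$ is odd, so it equals $\psi$. In that case $\|\psi\|_2\ll T^{-1}\|R_T\|_2$.

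On $(0,\infty)$, split $\psi$ into bumps at the scales $S=e^k$, with $\Psi(\sigma)=\chi(\sigma)\psi(Se^\sigma)$. The preceding bounds give
$$\|\Psi\|_2\ll S^{1/2}\|R_T\|_2,\qquad\|\Psi''\|_2\ll S^{1/2}(1+ST)\|R_T\|_2.$$
For $T\ge2$, the first of these improves by a factor $(1+ST)^{-1}$. So in all cases $N\ll S^{1/2}(1+S)^{1/2}\|R_T\|_2$. Summing Proposition 4.1 over $S$ gives $\|R_T\|_2^2\ll\rho\|R_T\|_2$, as required.

Since $R$ has bounded variation, the frequencies beyond $\rho^{-2}$ contribute $O(\rho^2)$ to $\|R\|_2^2$. Hence $\|R\|_2^2\ll\rho^2\log(1/\rho)$.

Finally, $G_\varepsilon-\widetilde G$ is bounded, and its $L^1$ norm is $O(\rho^2)$ by (2.7). Its $L^2$ norm is therefore $O(\rho)$. ∎

## 6. The second term: proof of Theorem 1(b)

Write
$$\phi_j(x+iy)=\sqrt y\sum_{m\ge1}\alpha_j(m)K_{ir_j}(2\pi my)\cos(2\pi mx).$$
The coefficients are real and satisfy $\sum_{m\le M}\alpha_j(m)^2\ll_jM$ [I, Theorem 3.2]. Put
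$$B_j(h)=\sum_{m\ge1}\alpha_j(m)\,m^{ir_j}A_m(h).$$
By (2.3), the sum of the absolute values of the terms is $O_j(h_*^2)$. We may therefore define
$$c_j(t)=\frac4\pi(4\pi)^{ir_j}\,\Gamma(-ir_j)\,\phi_j(z)\int_t^\infty(s-t)B_j(1/s)\,s^{-1-2ir_j}\,ds.\tag{6.1}$$

Fix $t$ and let $\rho\le t$. Apply (4.2) to each $\psi_{t,k}$. This writes $\frac\pi\rho\mathcal D(\psi_t)$ as a sum over pairs $(k,J)$. By (4.1), the term indexed by $(k,J)$ is $O(\Theta_{k,J})$ uniformly in $\rho$, where
$$\Theta_{k,J}=J^{-1/8}(1+S_k)^{-2}N(\psi_{t,k}).$$
By (5.4), $\sum_{k,J}\Theta_{k,J}\ll(1+t)^{-1}$.

Fix $(k,J)$. By Lemma 3.1, the Eisenstein contribution tends to $0$ with $\rho$. Odd cusp forms contribute nothing, because $f^J$ is even in $x$. For $\phi_j$, unfolding gives
$$a_{f^J}(U,j)=2\sum_m\alpha_j(m)\int_0^\infty A_m(1/s)\,\psi_{t,k}(s)\,K_{ir_j}\Big(\frac{2\pi m\rho^2}{s^2}\Big)\frac{ds}s,$$
where $m$ runs over the finitely many positive frequencies of $f^J$.

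For fixed $r>0$ we have $K_{ir}(2Y)=\operatorname{Re}(\Gamma(-ir)Y^{ir})+O_r(Y^2)$ as $Y\to0$. Hence
$$a_{f^J}(U,j)=\operatorname{Re}\big(b_j^{k,J}\rho^{2ir_j}\big)+o(1),$$
where
$$b_j^{k,J}=2\,\Gamma(-ir_j)\sum_m\alpha_j(m)(\pi m)^{ir_j}\int_0^\infty A_m(1/s)\,\psi_{t,k}(s)\,s^{-1-2ir_j}\,ds.$$

The mean of $|\operatorname{Re}(b\rho^{2ir})|$ with respect to $\log\rho$ is $2|b|/\pi$. Restrict the left side of (4.1) to finitely many $j$ and take this mean. Since the finite set is arbitrary, we get
$$\sum_j|b_j^{k,J}\phi_j(z)|\ll\Theta_{k,J}.\tag{6.2}$$
Together with the uniform convergence in Lemma 3.1, this shows that the term indexed by $(k,J)$ equals
$$\operatorname{Re}\sum_jb_j^{k,J}\phi_j(z)\rho^{2ir_j}+o(1).$$

Now sum over $(k,J)$ by dominated convergence. We have $\rho=2\varepsilon$ and
$$\frac2\pi\,4^{ir_j}\phi_j(z)\sum_{k,J}b_j^{k,J}=c_j(t).$$
The expansion therefore follows from (5.3). The bound on $\sum_j|c_j(t)|$ follows from (6.2). ∎

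## 7. Optimality: Theorem 1(c) for $t>1$

**Lemma 7.1.** *There is an index $j$ with $\phi_j(z)\ne0$.*

*Proof.* Let $\mathcal K_\sigma$ be the heat kernel of $X$ at time $\sigma$. It is positive, and $\mathcal K_\sigma(z,z)\gg1/\sigma$ as $\sigma\to0$. In the spectral expansion of $\mathcal K_\sigma(z,z)+\mathcal K_\sigma(z,-\bar z)$, the odd forms cancel. If every $\phi_j(z)$ were zero, we would obtain
$$\frac1\sigma\ll1+\int_0^\infty e^{-\sigma r^2}|E(z,\tfrac12+ir)|^2\,dr.$$
Young [Y, Theorem 1.1] proved that $E(z,\frac12+ir)\ll_{z,\delta}r^{3/8+\delta}$ for $r\ge1$. So the right side is $O(\sigma^{-9/10})$, a contradiction. ∎

Let $r$ be the spectral parameter of such a form, and put
$$\phi=\sum_{r_j=r}\phi_j(z)\phi_j,\qquad B=\sum_{r_j=r}\phi_j(z)B_j.$$
Then $\phi(z)>0$, so $\phi\ne0$. Let $\alpha(m)$ be the Fourier coefficients of $\phi$. Define the $L^2$-convergent series
$$F(x)=\sum_{m\ge1}\alpha(m)\,m^{ir}\,\frac{\sin2\pi mx}{2\pi m}.$$
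Up to a constant factor, $F'$ is the boundary distribution of $\phi$. The next lemma is of a known type (see Otal [O] and Miller–Schmid [MiS]), and we include a proof.

**Lemma 7.2.** *The function $F$ is Hölder continuous of exponent $\frac12$. There is no irrational $h_0$ at which $F(h)-F(h_0)=o(|h-h_0|^{1/2})$.*

*Proof.* Choose $W\in C_c^\infty(0,\infty)$ with $\int W(y)\,dy/y=1$, supported where $K_{ir}(2\pi y)\ne0$. Let $F_y$ be the series for $F$ with the factor $W(my)$ inserted.

The cusp form $\phi$ is bounded, so
$$\sum_m\alpha(m)K_{ir}(2\pi my)\cos2\pi mx\ll y^{-1/2}.$$
Both $y^{ir-1}F_y$ and $y^{ir}F_y'$ are obtained from this sum by Fourier multipliers of the form $V(my)$, with fixed $V\in C_c^\infty(\mathbb R\setminus\{0\})$. Such multipliers are bounded on $L^\infty$, uniformly in $y$. Hence $F_y\ll y^{1/2}$ and $F_y'\ll y^{-1/2}$.

Also $F_y=0$ for large $y$, and $F=\int_0^\infty F_y\,dy/y$. Therefore
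$$|F(x)-F(x')|\ll\int_0^\infty\min\big(y^{1/2},|x-x'|y^{-1/2}\big)\frac{dy}y\ll|x-x'|^{1/2}.$$

For $w=x+iy\in\mathbb H$ and $\sigma\in\mathbb R$, put $Q(w,\sigma)=(y/|w-\sigma|^2)^{1/2-ir}$. Basset's integral for the $K$-Bessel function reads
$$\int_{\mathbb R}Q(w,\sigma)\cos(2\pi m\sigma)\,d\sigma=\frac{2\pi^{1/2-ir}}{\Gamma(\frac12-ir)}\,m^{-ir}\sqrt y\,K_{ir}(2\pi my)\cos(2\pi mx).$$
Integrate by parts and sum over $m$. The summation is justified by $\partial_\sigma Q\ll_w(1+|\sigma|)^{-2}$ and the $L^2$-convergence of $F$ on each period. For a constant $c$, we obtain
$$\phi(w)=c\int_{\mathbb R}\partial_\sigma Q(w,\sigma)F(\sigma)\,d\sigma.$$
Since $\int\partial_\sigma Q\,d\sigma=0$, rescaling gives
$$\phi(h_0+\delta w)\ll_w\int_{\mathbb R}\frac{|F(h_0+\delta\sigma)-F(h_0)|}{\delta^{1/2}}\,\frac{d\sigma}{(1+|\sigma|)^2}.$$

Suppose that $F(h)-F(h_0)=o(|h-h_0|^{1/2})$ at an irrational $h_0$. The Hölder bound and dominated convergence then give $\phi(h_0+\delta w)\to0$ as $\delta\to0^+$, for every $w\in\mathbb H$.

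Let $p_n/q_n$ be the continued fraction convergents of $h_0$. Put
$$\mathbf g_n=\begin{pmatrix}\pm q_{n-1}&\mp p_{n-1}\\q_n&-p_n\end{pmatrix}\begin{pmatrix}1/q_n&q_nh_0\\0&q_n\end{pmatrix},$$
with the sign chosen so that the first factor lies in $\mathrm{SL}_2(\mathbb Z)$. Both $|q_{n-1}h_0-p_{n-1}|$ and $|q_nh_0-p_n|$ are less than $1/q_n$. So all entries of $\mathbf g_n$ have modulus at most $1$, and a subsequence converges to some $\mathbf g\in\mathrm{SL}_2(\mathbb R)$. Along this subsequence,
$$\phi(\mathbf gw)=\lim\phi(\mathbf g_nw)=\lim\phi(h_0+q_n^{-2}w)=0$$
for every $w$. This contradicts $\phi\ne0$. ∎

By (6.1), the sum $\sum_{r_j=r}c_j(t)$ is a nonzero constant multiple of
$$C(t)=\int_t^\infty(s-t)B(1/s)\,s^{-1-2ir}\,ds.$$

**Lemma 7.3.** *The set $Z=\{t\ge1:C(t)=0\}$ is closed and has measure zero.*

*Proof.* The set is closed because $C$ is continuous.

Put $q(h)=(1-h)(1-2h)/4$. By (2.5),
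$$F'=qB'''\tag{7.1}$$
as distributions on $(0,1)\setminus\{\frac12\}$. Hence $B''$ is locally Hölder of exponent $\frac12$ there. Since $C''(t)=B(1/t)t^{-1-2ir}$, the function $C$ is four times continuously differentiable on $(1,\infty)\setminus\{2\}$.

At a non-isolated zero $t$ of $C$ in this set, Taylor's theorem forces the first four derivatives of $C$ to vanish. So $B''(1/t)=0$. There are only countably many isolated zeros. Thus if $Z$ had positive measure, so would the zero set of $B''$ in $(0,1)\setminus\{\frac12\}$.

Let $h_0$ be an irrational point of that zero set which is also a density point. Every $h$ near $h_0$ lies within $o(|h-h_0|)$ of a zero of $B''$. By Hölder continuity, $B''(h)=o(|h-h_0|^{1/2})$. Then (7.1) gives
$$F(h)-F(h_0)=q(h)B''(h)-\int_{h_0}^hq'B''=o(|h-h_0|^{1/2}),$$
which contradicts Lemma 7.2. ∎

Let $t>1$ with $t\notin Z$. The real function $\ell\mapsto\operatorname{Re}\sum_jc_j(t)e^{2ir_j\ell}$ is uniformly almost periodic. It has mean zero, and its Fourier coefficient at the frequency $2r$ is nonzero. It therefore takes both signs. By almost periodicity, it comes arbitrarily close to each of its values along a sequence $\ell\to-\infty$. With Theorem 1(b), this proves Theorem 1(c) for $t>1$.

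By (2.8),
$$P_\varepsilon(t)-P(t)=-\int_0^t(G_\varepsilon-G)+O(\varepsilon^2).$$
Cauchy–Schwarz now shows that $\|G_\varepsilon-G\|_2$ is not $o(\varepsilon)$. This completes the proof of Theorem 2. ∎

## 8. Short paths and the entropy

We have
$$E(z,s)=\frac1{2\zeta(2s)}\sum_{v\in L\setminus\{0\}}|v|^{-2s}.$$
This function is holomorphic on $\operatorname{Re}s\ge\frac12$, apart from a simple pole at $s=1$ with residue $3/\pi$. The convexity bound for the Epstein zeta function and the classical bound for $1/\zeta$ on $\operatorname{Re}s\geq1$ give
$$E(z,s)\ll|s|^{2/3}\qquad(\operatorname{Re}s\ge\tfrac12,\ |\operatorname{Im}s|\ge1).$$

For $s\le1$ we have $A(1/s,x)=1$. We use two test functions $\psi$ supported in $(0,1]$. For each of them, with $\widetilde\psi(w)=\int_0^\infty\psi(s)s^{w-1}ds$, Mellin inversion gives
$$\int\psi\,d\mathfrak m=\frac\rho\pi\cdot\frac1{2\pi i}\int_{\operatorname{Re}w=2}\widetilde\psi(w)\,\rho^{-w}E\Big(z,\frac{1+w}2\Big)\,dw.\tag{8.1}$$
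The pole at $w=1$ contributes $\frac6{\pi^2}\widetilde\psi(1)=\int\psi g$.

### Proof of Theorem 1(c) for $t\le1$

Take $\psi(s)=(t-s)_+$, so that $\widetilde\psi(w)=t^{w+1}/(w(w+1))$. By (2.7) and (2.8),
$$P_\varepsilon(t)=1-\int_0^t\widetilde G+O(\rho^2)=1-t+\int\psi\,d\mathfrak m+O(\rho^2).$$
Move the contour in (8.1) to $\operatorname{Re}w=0$. The pole of $\widetilde\psi$ at $0$ is cancelled, because $E(z,\frac12)=0$. The new integral converges absolutely, and it is $o(1)$ by the Riemann–Lebesgue lemma. Hence
$$P_\varepsilon(t)=1-t+\frac{3t^2}{\pi^2}+o(\rho)=P(t)+o(\varepsilon).$$
This completes the proof of Theorem 1. ∎

### Proof of Theorem 3

Let $\theta$ be smooth, equal to $1$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$. Split $(1-\theta(s))\log s$ into bumps at the scales $S=e^k\gg1$. Each has $N\ll\log(2+S)$. By Proposition 4.1, this function has discrepancy $O(\rho)$.

For $\psi(s)=\theta(s)\log s$, the transform $\widetilde\psi$ is holomorphic except for a double pole at $0$, and it decays rapidly in vertical strips. Move the contour in (8.1) to the imaginary axis, indented by a small fixed semicircle to the left of $0$. Since $E(z,\frac12)=0$, the integrand has at most a simple pole at $0$, and its residue there is independent of $\rho$. On the new contour $|\rho^{-w}|\le1$. So this discrepancy is also $O(\rho)$.

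On a flight to the disc at $v$ we have $\log(\rho\tau)=\log s_v+O(\rho)$. Together with Lemma 2.2, the two discrepancy bounds give
$$\int\log(\rho\tau)\,d\nu_\varepsilon=\int_0^\infty g(s)\log s\,ds+O(\varepsilon)=-3\log2+\frac{27\zeta(3)}{2\pi^2}+O(\varepsilon).\tag{8.2}$$
The value of the integral of $g(s)\log s$ is [BZ, (12.3)].

Sinai's entropy formula (see [C]) states that the entropy equals $\int\log(1+\tau\mathcal B)\,d\nu_\varepsilon$. Here $\mathcal B$ is the curvature of the unstable wave front just after the collision. If $\varphi$ is the angle of reflection, then
$$0\le\mathcal B-\frac2{\varepsilon\cos\varphi}\le\frac1{\inf\tau}.$$
Between collisions $\tau\ge\lambda-\rho$. Hence
$$\log(1+\tau\mathcal B)=-2\log\varepsilon+\log(\rho\tau)-\log\cos\varphi+O(\varepsilon).$$
Finally,
$$-\int\log\cos\varphi\,d\nu_\varepsilon=-\frac12\int_{-\pi/2}^{\pi/2}\cos\varphi\,\log\cos\varphi\,d\varphi=1-\log2.$$
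Combining this with (8.2) proves Theorem 3. ∎

In [BZ, Theorem 3(ii)] this last constant appears as $2$ rather than $1-\log2$. The value obtained here agrees with [D].

## References

[B] M. Burger, Horocycle flow on geometrically finite surfaces, *Duke Math. J.* 61 (1990).

[BGW] J. Bourgain, F. Golse, B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, *Comm. Math. Phys.* 190 (1998).

[BU] V. A. Bykovskii, A. V. Ustinov, The statistics of particle trajectories in the inhomogeneous Sinai problem for a two-dimensional lattice, *Izv. Math.* 73 (2009), 669–688. For the homogeneous problem, see *Funct. Anal. Appl.* 42 (2008).

[BZ] F. P. Boca, A. Zaharescu, The distribution of the free path lengths in the periodic two-dimensional Lorentz gas in the small-scatterer limit, *Comm. Math. Phys.* 269 (2007); arXiv:math/0301270.

[C] N. I. Chernov, A new proof of Sinai's formula for the entropy of hyperbolic billiard systems. Application to Lorentz gases and Bunimovich stadiums, *Funct. Anal. Appl.* 25 (1991).

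[CR] E. Corso, D. Ravotti, Large hyperbolic circles, arXiv:2208.07771.

[D] P. Dahlqvist, The Lyapunov exponent in the Sinai billiard in the small scatterer limit, *Nonlinearity* 10 (1997), 159–173.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[L] S. Li, Asymptotics of the free path length in the periodic Lorentz gas in the Boltzmann–Grad limit, arXiv:2401.08158.

[MiS] S. D. Miller, W. Schmid, The highly oscillatory behavior of automorphic distributions for SL(2), *Lett. Math. Phys.* 69 (2004).

[MS] J. Marklof, A. Strömbergsson, The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, *Ann. of Math.* 172 (2010), 1949–2033.

[O] J.-P. Otal, Sur les fonctions propres du Laplacien du disque hyperbolique, *C. R. Acad. Sci. Paris Sér. I* 327 (1998).

[R] M. Ratner, The rate of mixing for geodesic and horocycle flows, *Ergodic Theory Dynam. Systems* 7 (1987).

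[RR] M. S. Risager, Z. Rudnick, On the statistics of the minimal solution of a linear Diophantine equation and uniform distribution of the real part of orbits in hyperbolic spaces, *Contemp. Math.* 484 (2009).

[Y] M. P. Young, A note on the sup norm of Eisenstein series, *Q. J. Math.* 69 (2018); arXiv:1504.03272.
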